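\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{{\mathbb T^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bchi}{\bar\chi}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rW}{\mathrm W}
\newcommand{\rC}{\mathrm C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
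\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bze}{\bm\zeta}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\textit{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
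\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp Interface Limit of a Model from Mixture Theory]{The Sharp Interface Limit of a Diffuse Interface Model for Two-Phase Flows from Mixture Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-velocity diffuse interface model of ten Eikelder, van der Zee and Schillinger is shown to converge to the classical two-phase Navier--Stokes equations with surface tension as the interface width $\eps$ tends to zero. The result holds in two and three dimensions, for arbitrary ratios of the densities and of the viscosities, with an algebraic rate, and for as long as the limit problem has a smooth solution. It applies to all dissipative weak solutions with well-prepared data, and such solutions are constructed globally in time. The viscosity of each phase is proportional to its volume fraction, and the friction coefficient $r$ between the phases satisfies $\eps^{-1}\ll r\ll\eps^{-5/2}|\ln\eps|^{-1}$. The lower bound is optimal: if $r\eps\to\beta<\infty$, there are shear flows whose limit obeys a Navier slip law with coefficient $\beta$ at the interface.
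\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models replace the free boundary between two immiscible fluids by a layer of small width $\eps$. The basic test for such a model is its sharp interface limit: as $\eps\to0$, its solutions should approach those of the two-phase Navier--Stokes equations with surface tension.

Ten Eikelder, van der Zee and Schillinger~\cite{tE} derived from mixture theory a model in which each fluid keeps its own velocity. Abels, Garcke and Wittmann~\cite{AGW} began its analysis by proving local well-posedness for fixed $\eps$. It is not evident that this model passes the test. It contains no Cahn--Hilliard or Allen--Cahn diffusion to hold the layer in its optimal shape, and it does not require the two fluids to stick to each other. We prove that the classical equations are nevertheless recovered for a range of friction coefficients, and we determine the lower end of this range exactly.

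\head{The model.}
Let $\T=\mathbb R^d/2\pi\mathbb Z^d$ with $d\in\{2,3\}$. The unknowns are the volume fractions $\vp_1=\vp$ and $\vp_2=1-\vp$, the velocities $\bv_1,\bv_2$, and a pressure $p$. For $j=1,2$, they satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t(\rho_j\bv_j)+\Div(\rho_j\bv_j\otimes\bv_j)-\Div\bS_j+\vp_j\nabla(p+\mu_j)&=(-1)^j\,r\,m\,(\bv_1-\bv_2),\\
\partial_t\vp_j+\Div(\vp_j\bv_j)&=0
\end{aligned}
\end{equation}
in $(0,T)\times\T$, where
\begin{gather*}
\rho_j=\bar\rho_j\vp_j,\qquad \bS_j=2\bar\nu_j\vp_j\D\bv_j,\qquad m=m(\vp)=\vp(1-\vp),\qquad W=\tfrac12m^2,\\
\mu_1=-\mu_2=\tfrac12\mu,\qquad \mu=-\eps\Delta\vp+\eps^{-1}W'(\vp).
\end{gather*}
The specific densities $\bar\rho_j$, the specific viscosities $\bar\nu_j$ and the friction coefficient $r$ are positive constants. In the notation of \cite{AGW}, this is the model with $\sigma_j=\eps/2$, $F=W/(2\eps)$, $\nu_j=\bar\nu_j\vp_j$, $\lambda_j=0$ and $\mathcal R=rm$. The factor $\vp_1\vp_2$ in the friction is the Stefan--Maxwell form used in \cite{tE}. Unlike in \cite{AGW}, the viscosities are not uniformly positive: a phase exerts no stress where it is absent. The energy and the dissipation are
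\[
E=\int_\T\sum_j\frac{\rho_j}2|\bv_j|^2+\frac\eps2|\nabla\vp|^2+\frac{W(\vp)}\eps\dd x,\qquad
\cD=\int_\T\sum_j\bS_j:\D\bv_j+rm|\bv_1-\bv_2|^2\dd x.
\]

In the limit problem, an interface $\Gamma(t)$ divides $\T$ into open sets $\Omega_1(t)$ and $\Omega_2(t)$, and
\begin{equation}\label{eq:sharp}
\begin{aligned}
\bar\rho_j\big(\partial_t\bV+(\bV\cdot\nabla)\bV\big)-\bar\nu_j\Delta\bV+\nabla P=0,\qquad\Div\bV&=0&&\text{in }\Omega_j(t),\\
\jump{\bV}=0,\qquad V_\Gamma=\bV\cdot\bn,\qquad\jump{2\bar\nu\D\bV-P\bI}\bn&=\sigma(\Div_\Gamma\bn)\bn&&\text{on }\Gamma(t).
\end{aligned}
\end{equation}
Here $\bn$ is the unit normal pointing into $\Omega_1$, $V_\Gamma$ is the normal velocity, and $\jump{\cdot}$ is the value in $\Omega_1$ minus the value in $\Omega_2$. The surface tension is $\sigma=\int_0^1m=\frac16$. Any other value is obtained by rescaling $\bar\rho_j$, $\bar\nu_j$ and $r$.

\head{Main results.}
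Given a smooth solution of \eqref{eq:sharp}, let $\bchi$ be the indicator function of $\Omega_1$. Let $\vt$ be a smooth truncation of the signed distance to $\Gamma$, positive in $\Omega_1$, and let $\bxi=\nabla\vt$; see Subsection~\ref{sub:prelim}. We measure the error by the relative energy
\begin{gather*}
\cE=\sum_j\Big(\int_\T\frac{\rho_j}2|\bv_j-\bV|^2\dd x+\frac12\tr\fR_j(\T)\Big)+\int_\T\fe\dd x+\int_\T|\vp-\bchi||\vt|\dd x,\\
\fe=\frac1{2\eps}\big(|\bq|^2+m^2(1-|\bxi|^2)\big),\qquad\bq=\eps\nabla\vp-m\bxi.
\end{gather*}
The measures $\fR_j\geq0$ belong to the notion of dissipative weak solution in Definition~\ref{def:weak}. They record possible concentrations of kinetic energy, and they vanish at $t=0$ and for classical solutions. We write $E_0$ for the initial energy and $I_0=\int_\T|\nabla\vp_0|^2/m(\vp_0)\dd x$.

\begin{theorem}[Sharp interface limit]\label{thm:main}
Assume \ref{A1}--\ref{A3} below and let $M>0$. There are $C,\alpha>0$, depending only on $T$, $M$, $\bar\rho_j$, $\bar\nu_j$ and the smooth solution of \eqref{eq:sharp}, with the following property. If $E_0+\eps I_0\leq M$ and
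\[
\delta\coloneqq\frac1{r\eps}+r\eps^{5/2}|\ln\eps|\leq1,
\]
then every dissipative weak solution of \eqref{eq:model} satisfies
\begin{multline*}
\|\cE\|_{\rL^\infty(0,T)}+\|\vp-\bchi\|_{\rL^\infty(0,T;\rL^1)}\\
+\int_0^T\!\!\int_\T\sum_j\vp_j|\D\bv_j-\D\bV|^2+rm|\bv_1-\bv_2|^2\dd x\dd t\leq C\big(\cE(0)+\delta\big)^\alpha.
\end{multline*}
\end{theorem}

The next result supplies solutions to which Theorem~\ref{thm:main} applies.

\begin{theorem}[Global existence]\label{thm:ex}
Assume \ref{A1} and \ref{A2}, and let $\vp_0$ be smooth with values in $(0,1)$. Then \eqref{eq:model} has a dissipative weak solution on $(0,T)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(\bV,P,\Gamma)$ be a smooth solution of \eqref{eq:sharp} on $[0,T]$, and let $r=\eps^{-\omega}$ with $1<\omega<\frac52$. For the data $\vp_0=(1+\mathrm e^{-\vt(0)/\eps})^{-1}$ and $\bv_{j,0}=\bV(0)$, dissipative weak solutions exist. As $\eps\to0$, all of them converge to $(\bchi,\bV)$ in the sense of Theorem~\ref{thm:main}, at an algebraic rate in $\eps$.
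\end{corollary}

The total friction across an optimal layer is $r\eps$. If this number stays bounded, the conclusion of Theorem~\ref{thm:main} fails and a different interface law appears.

\begin{theorem}[Interfacial slip]\label{thm:slip}
Let $\bar\rho_j,\bar\nu_j>0$, and let $r\eps\to\beta\in[0,\infty)$ as $\eps\to0$. There are a smooth shear flow $\bV$ solving \eqref{eq:sharp} and solutions of \eqref{eq:model}, classical for $t>0$, such that $E_0+\eps I_0$ is bounded, $\cE(0)\to0$, $\vp\to\bchi$ in $\rL^1$, and
\[
\vp_1\bv_1+\vp_2\bv_2\rightharpoonup\bV^\beta\neq\bV\quad\text{in }\rL^2((0,T)\times\T).
\]
The limit is a shear flow that solves \eqref{eq:sharp} weakly with $\jump{\bV}=0$ replaced by the Navier slip law
\begin{equation}\label{eq:slip}
\jump{\bV^\beta}\cdot\bn=0,\qquad(\bI-\bn\otimes\bn)\,2\bar\nu_j\D\bV^\beta|_{\Omega_j}\bn=\beta\jump{\bV^\beta},\quad j=1,2.
\end{equation}
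\end{theorem}

\begin{remark}
We do not claim that the exponent $\alpha$ or the upper bound on $r$ is optimal. The law \eqref{eq:slip} is derived for shear flows only. Bulk viscosities are not covered.
\end{remark}

\head{Background.}
For the theory of \eqref{eq:sharp}, see \cite{PS}. The rigorous sharp interface limits known to us concern models with a single velocity. The Navier--Stokes/Allen--Cahn system with constant mobility converges to a flow whose interface also moves by mean curvature \cite{AF,HL,JSX,LT}. Non-constant viscosity in three dimensions was treated only recently, by Abels, Fei, Liu and Moser~\cite{AFLM}. For vanishing mobility, the classical problem \eqref{eq:sharp} was obtained by Abels, Fei and Moser~\cite{AFeiM} in two dimensions, and by Abels, Fischer and Moser~\cite{AFM} in two and three dimensions with equal viscosities. Both works assume equal densities. For the Navier--Stokes/Cahn--Hilliard model with different densities, formal limits are computed in \cite{AGG}, and a non-convergence result for very small mobilities is given in \cite{AL}. We know of no earlier result on the sharp interface limit of \eqref{eq:model}.

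Our relative energy is the one of Fischer and Hensel~\cite{FH}, in the diffuse form introduced by Fischer, Laux and Simon~\cite{FLS} and used in \cite{HL,AFM}. The ideas of correcting the test velocity when the viscosities differ, and of accepting a logarithmic loss in the Gronwall argument, are also due to \cite{FH}. We further use the entropy of Bresch and Desjardins \cite{BD,BDL}. It was applied to a compressible two-fluid model in \cite{BDGG} and to a quasi-incompressible model in \cite{FFLW}. Solutions with a Reynolds defect are in the spirit of \cite{AbF}.

\head{Proof strategy and analytical challenges.}
The evolution of $\cE$ contains two terms for which a direct estimate gives only $\sqrt\cE$.

The first describes the stretching of the layer by the flow. It was identified as the critical term in \cite{AFM}, where it is controlled by the Allen--Cahn dissipation. Here we use the balance of \emph{relative} momentum instead. Tested with the mixing entropy of $\vp$ times a normal field, this balance reproduces the stretching term up to a cubic remainder. A modulated form of the Bresch--Desjardins inequality then bounds the remainder by $\cE$.

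The second term comes from the different viscosities. The gradient of $\bV$ jumps across $\Gamma$, whereas the viscosity of the mixture jumps across the diffuse layer. In \cite{FH}, the mismatch is compensated by means of a height function that approximates the weak interface. We use a simpler correction, which is linear in $\vp$: the test velocity is a mollification of the solenoidal field whose gradient is closest to $\vp_1\nabla\bV_1+\vp_2\nabla\bV_2$, where $\bV_j$ extends $\bV|_{\Omega_j}$. All estimates for this field follow from one observation. The relative energy controls the tangential derivatives of the phase indicator in $\rH^{-s}$ for every $s>\frac12$.

\head{Outline.}
Section~\ref{sec:prelim} contains the notation, the solution concept and some tools. In Section~\ref{sec:main}, we state two key propositions and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor}. The propositions are proved in Sections~\ref{sec:equi} and~\ref{sec:test}. Theorems~\ref{thm:ex} and~\ref{thm:slip} are proved in Sections~\ref{sec:ex} and~\ref{sec:slip}.

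\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Integrals without limits are taken over $\T$, and we usually omit $\dd x$ and $\dd t$. We write $\|\cdot\|$ for the norm of $\rL^2(\T)$, $\langle\cdot\rangle$ for the spatial mean, and $\rL^pX$ for $\rL^p(0,T;X)$. The norm $\|\cdot\|_{\rW^{1,\infty}}$ refers to $(0,T)\times\T$. Our conventions are $(\nabla\bU)_{ik}=\partial_kU_i$ and $(\Div\bF)_i=\sum_k\partial_kF_{ik}$. The symmetric parts of $\nabla\bU$ and $\ba\otimes\mathbf b$ are $\D\bU$ and $\ba\odot\mathbf b$. We denote the Helmholtz projection by $\bbP$ and the heat semigroup by $K_\lambda=\mathrm e^{\lambda^2\Delta}$. Finally,
\begin{gather*}
\rho(s)=\bar\rho_1s+\bar\rho_2(1-s),\qquad\nu(s)=\bar\nu_1s+\bar\nu_2(1-s),\qquad\Phi(s)=s\ln s+(1-s)\ln(1-s),\\
\chi=\vp^2(3-2\vp),\qquad f=\vp-\bchi.
\end{gather*}
We will often use
\begin{equation}\label{eq:chi}
\sigma\nabla\chi=m\nabla\vp,\qquad|\chi-\vp|\leq m,\qquad|\chi-\bchi|\leq3|f|,\qquad\fe=\frac\eps2|\nabla\vp|^2+\frac{W}\eps-\sigma\bxi\cdot\nabla\chi.
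\end{equation}

\subsection{General Assumptions}
\begin{enumerate}[label=$(\mathbf{A\arabic*})$]
\item\label{A1} We have $d\in\{2,3\}$, $0<T<\infty$, $0<\eps\leq\frac12$ and $r,\bar\rho_j,\bar\nu_j>0$.
\item\label{A2} The data satisfy $\vp_0\in\rH^1$, $0\leq\vp_0\leq1$, $E_0+I_0<\infty$ and $\Div(\vp_{1,0}\bv_{1,0}+\vp_{2,0}\bv_{2,0})=0$.
\item\label{A3} The triple $(\bV,P,\Gamma)$ solves \eqref{eq:sharp} on $[0,T]$. The sets $\Gamma(t)=\partial\Omega_1(t)=\partial\Omega_2(t)$ form a smooth family of closed embedded hypersurfaces. The functions $\bV$ and $P$ are smooth in space and time up to the boundary of each phase.
\end{enumerate}

\subsection{Dissipative Weak Solutions}
The pressure drops out for test pairs with $\Div(\vp_1\bphi_1+\vp_2\bphi_2)=0$. We use the pairs
\begin{equation}\label{eq:pairs}
\bphi_j=\bU+g_j(\vp)\bze,\qquad g_1(s)=(1-s)g(s),\quad g_2(s)=-sg(s),
\end{equation}
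where $g\in\rC^\infty([0,1])$, $\bU,\bze\in\rW^{1,\infty}(0,T;\rC^4)$ and $\Div\bU=0$. For smooth $\vp$, the choice $g=1$ already gives all smooth pairs of this kind. In view of the mass balances, the derivative of $\bphi_j$ along $\bv_j$ is
\[
\dot\bphi_j\coloneqq(\partial_t+\bv_j\cdot\nabla)\bU+g_j(\vp)(\partial_t+\bv_j\cdot\nabla)\bze+(-1)^j\vp_j(\tr\D\bv_j)\,g_j'(\vp)\bze.
\]

\begin{definition}\label{def:weak}
We call $(\bv_1,\bv_2,\vp,\fR_1,\fR_2)$ a \emph{dissipative weak solution} if the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item We have $\vp\in\rC([0,T];\rL^2)\cap\rL^\infty\rH^1\cap\rL^2\rH^2$, $0\leq\vp\leq1$ and $\sqrt{\vp_j}\bv_j\in\rL^\infty\rL^2$. There are symmetric matrix fields, denoted by $\D\bv_j$, with $\sqrt{\vp_j}\D\bv_j\in\rL^2\rL^2$ and
\begin{equation}\label{eq:Dv}
\D(\vp_j^2\bv_j)=\vp_j^2\D\bv_j+2\vp_j\bv_j\odot\nabla\vp_j\quad\text{in the sense of distributions}.
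\end{equation}
The $\fR_j(t)$ are positive semidefinite matrix-valued measures, bounded and weakly-$*$ measurable in $t$.
\item Both mass balances hold in the sense of distributions, and $\vp(0)=\vp_0$.
\item For every pair \eqref{eq:pairs} and almost every $t$,
\begin{multline}\label{eq:mom}
\Big[\sum_j\int\rho_j\bv_j\cdot\bphi_j\Big]_0^t=\int_0^t\sum_j\Big(\int\big(\rho_j\bv_j\cdot\dot\bphi_j-\bS_j:\nabla\bphi_j\big)+\int(\nabla\bU+g_j(\vp)\nabla\bze):\mathrm d\fR_j\Big)\\
+\int_0^t\!\!\int\big(\mu\Div(\vp\bphi_1)-rm(\bv_1-\bv_2)\cdot g(\vp)\bze\big).
\end{multline}
\item With $c_*=\max_j\max\{\bar\rho_j/\bar\nu_j,2\bar\nu_j\}$, for almost every $t$,
\begin{align}
E(t)+\frac12\sum_j\tr\fR_j(t)(\T)+\int_0^t\cD&\leq E_0,\label{eq:energy}\\
-\int_0^t\!\!\int\mu\Delta\vp+r\int\Phi(\vp(t))&\leq c_*(E_0+I_0).\label{eq:BD}
\end{align}
\end{enumerate}
\end{definition}

The integral against $\fR_j$ makes sense because $\vp(t)\in\rH^2\subset\rC^0$ for almost every $t$. Inequality \eqref{eq:BD} is the Bresch--Desjardins inequality. By the computation in Section~\ref{sec:ex}, it holds for all smooth solutions with $0<\vp<1$.

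\subsection{Preliminary Results}\label{sub:prelim}
From here to the end of Section~\ref{sec:test}, we fix a solution as in Theorem~\ref{thm:main}. Constants $C$ depend only on the quantities listed there. Put $\kappa=\delta^{1/3}$. Since $\eps^{3/4}\leq\delta\leq1$, we have
\begin{equation}\label{eq:kappa}
\eps^{1/4}+(r\eps)^{-1/2}+r^{1/2}\eps^{5/4}+r\eps^{5/2}|\ln\eps|\leq C\kappa.
\end{equation}
The energy inequality gives, for almost every $t$,
\begin{equation}\label{eq:basic}
\cE+\eps\|\nabla\vp\|^2+\eps^{-1}\|m\|^2+\|\nabla\chi\|_{\rL^1}\leq C,\qquad\int m\leq C\sqrt\eps,\qquad\int_0^T\cD\leq C.
\end{equation}
For bounded $F$ of bounded variation, $\|K_\lambda F-F\|^2\leq C\lambda\|F\|_{\rL^\infty}\|\nabla F\|_{\rL^1}$. Comparing $\vp$ with $\chi$, we obtain for each fixed smooth $G$
\begin{equation}\label{eq:moll}
\|K_\lambda(G\vp)-G\vp\|^2+\|K_\lambda(G\bchi)-G\bchi\|^2\leq C(\lambda+\eps).
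\end{equation}

\head{The smooth solution.}
Let $d_\Gamma$ be the signed distance to $\Gamma(t)$, positive in $\Omega_1(t)$. Choose a smooth odd function $\Theta$ with $\Theta'(0)=1$, $\Theta'''(0)<0$ and $0\leq\Theta'<1$ away from $0$. We take the support of $\Theta'$ so small that $\vt=\Theta(d_\Gamma)$ is smooth. Then $\bxi=\nabla\vt$ satisfies $\bxi=\bn$ and $\Div\bxi=\Div_\Gamma\bn$ on $\Gamma$, and
\begin{equation}\label{eq:xi}
C^{-1}\vt^2\leq1-|\bxi|^2\leq C\vt^2,\qquad|\nabla|\bxi|^2|\leq C|\vt|.
\end{equation}
We introduce the matrix $\Pi$ and the tangential derivatives $X_{kl}$ by
\[
\Pi=|\bxi|^2\bI-\bxi\otimes\bxi,\qquad X_{kl}=\xi_k\partial_l-\xi_l\partial_k.
\]
The vector fields $X_{kl}$ are solenoidal and $X_{kl}\bchi=0$. For functions $F,G$,
\begin{equation}\label{eq:Pi}
\Pi\bxi=0,\qquad(\Pi\nabla F)_l=\sum_k\xi_kX_{kl}F,\qquad\Pi\nabla F\cdot\nabla G=\sum_{k<l}X_{kl}F\,X_{kl}G.
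\end{equation}

Extend $\bV|_{\Omega_j}$ to smooth fields $\bV_j$ on $[0,T]\times\T$ and put $\bY=\bV_1-\bV_2$. Both $\bY$ and $\Div\bY$ vanish on $\Gamma$. Hence $\bY=\vt\ba$ with a smooth field $\ba$, and
\begin{equation}\label{eq:Y}
\nabla\bY=\ba\otimes\bxi+O(|\vt|),\qquad\ba\cdot\bxi=O(|\vt|).
\end{equation}
So $\bV$ and $(\nabla\bV)^{\mathrm T}\bxi$ are Lipschitz continuous. The same is true of $\dot\bV=\partial_t\bV+(\bV\cdot\nabla)\bV$, because $\Gamma$ moves with $\bV$. For a vector field $\bU$, let
\[
\bG(\bU)=\partial_t\bxi+(\bU\cdot\nabla)\bxi+\Pi(\nabla\bU)^{\mathrm T}\bxi.
\]
The function $(\partial_t+\bV_j\cdot\nabla)d_\Gamma$ vanishes on $\Gamma$. Taking its tangential gradient shows that $\bG(\bV_j)=0$ on $\Gamma$. Moreover, $\bxi\cdot\bG(\bV)=(\Theta'\Theta'')(d_\Gamma)\,(\partial_t+\bV\cdot\nabla)d_\Gamma$. Therefore
\begin{equation}\label{eq:G}
|\partial_t\vt+\bV\cdot\bxi|+|\bG(\bV)|\leq C|\vt|,\qquad|\bxi\cdot\bG(\bV)|\leq C\vt^2.
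\end{equation}
Finally, \eqref{eq:sharp} implies for all solenoidal $\bz\in\rH^1$ that
\begin{equation}\label{eq:sharpweak}
\int\rho(\bchi)\dot\bV\cdot\bz+\int2\nu(\bchi)\D\bV:\D\bz-\sigma\int\bchi\,\bz\cdot\nabla\Div\bxi=0.
\end{equation}

\head{A Fourier multiplier.}
For $0<\ell<1$, let $\cT_\ell=K_\ell\bbP\Delta^{-1}\Div$, acting on matrix fields. The operator $\bbP\Delta^{-1}\Div$ is a convolution with a kernel of size $O(|x|^{1-d})$. It is therefore bounded on $\rL^1$ and on $\rL^\infty$.

\begin{lemma}\label{lem:mult}
Let $X=\bze\cdot\nabla$ with $\bze$ smooth, and let $s,s'\in[0,1]$ with $s+s'\geq1$. Then $\cT_\ell$ and $[X,\cT_\ell]$ map $\rH^{-s}$ to $\rH^{s'}$ with norms at most $C\ell^{1-s-s'}$, where $C$ depends only on $\bze$.
\end{lemma}

\begin{proof}
The symbol $\tau$ of $\cT_\ell$ satisfies $|\tau(k)|+|k||\nabla\tau(k)|\leq C\ell^{1-s-s'}|k|^{-s-s'}$ for $k\neq0$, and $\tau(0)=0$. This proves the claim for $\cT_\ell$. In Fourier variables, the commutator has the kernel $\mathrm i\,\hat\bze(k-l)\cdot l\,(\tau(l)-\tau(k))$. Distinguishing the cases $|k-l|\leq|l|/2$ and $|k-l|>|l|/2$, we find
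\[
|l||\tau(l)-\tau(k)|\leq C\ell^{1-s-s'}(1+|k-l|)^3(1+|l|)^{-s-s'}.
\]
Since $\hat\bze$ decays rapidly, the inequalities of Peetre and Young conclude the proof.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\head{The key propositions.}
The first proposition controls the stretching of the layer. It is proved in Section~\ref{sec:equi}.

\begin{proposition}[Equipartition]\label{prop:equi}
For all $b\in\rW^{1,\infty}(0,T;\rC^4)$, $\eta\in(0,1)$ and $t\in[0,T]$,
\[
\Big|\int_0^t\!\!\int\frac m\eps\,b\,\bxi\cdot\bq\Big|\leq C\|b\|_{\rL^\infty}\Big(\int_0^t\cE+\eta\Big)+C\kappa\eta^{-1}\|b\|_{\rW^{1,\infty}}.
\]
\end{proposition}

The second proposition provides the test velocity. It is proved in Section~\ref{sec:test}. For $0<\ell\leq\mathrm e^{-2}$, put
\begin{equation}\label{eq:U}
\bU=K_\ell\bV+\bw,\qquad\bw=\cT_\ell(f\nabla\bY),\qquad L=\ln(1/\ell),\qquad\cE_\ell=\cE+\ell+\eps.
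\end{equation}
Below, $N$ denotes an integer that depends only on $d$ and may be increased finitely many times.

\begin{proposition}[The adapted test velocity]\label{prop:test}
The field $\bU$ is solenoidal, and its norm in $\rW^{1,\infty}(0,T;\rC^5)$ is at most $C\ell^{-N}$. For almost every $t$,
\begin{gather}
\|\bw\|_{\rL^\infty}\leq C,\qquad\|\nabla\bw\|_{\rL^\infty}+\|\nabla\bU\|_{\rL^\infty}\leq CL,\label{eq:P1}\\
\|f\|_{\rH^{-1}}^2+\|\bw\|^2\leq C\int|f||\vt|,\qquad\|X_{kl}f\|_{\rH^{-1}}^2\leq C\cE_\ell,\label{eq:P2}\\
\|\nabla\bU-\vp_1\nabla\bV_1-\vp_2\nabla\bV_2\|^2+\|(\partial_t+\bV\cdot\nabla)\bU-\dot\bV\|^2\leq C\cE_\ell,\label{eq:P3}\\
\Big|\int f\,\bw\cdot\bxi\Big|+\Big|\int\nabla\chi\cdot\bG(\bU)\Big|\leq C\big(L\cE+\ell+\kappa\ell^{-N}\big).\label{eq:P4}
\end{gather}
The bounds for $f$ and $\bw$ in \eqref{eq:P2} also hold at $t=0$.
\end{proposition}

\head{A common velocity.}
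The volume-averaged velocity $\bu=\vp_1\bv_1+\vp_2\bv_2$ is solenoidal, but we have no uniform $\rH^1$ bound for it. We replace it by the solenoidal field
\[
\hat\bu=\langle\bu\rangle+2\bbP\Delta^{-1}\Div\bA\in\rL^2\rH^1,\qquad\bA=\vp_1\D\bv_1+\vp_2\D\bv_2.
\]
The following lemma is where the condition $r\eps\gg1$ enters.

\begin{lemma}\label{lem:common}
We have $\|\vp_j(\bv_j-\hat\bu)\|_{\rL^2\rL^1}+\|\bA-\D\hat\bu\|_{\rL^2(\rC^1)'}\leq C\kappa$.
\end{lemma}

\begin{proof}
Let $\tilde\bu=\chi\bv_1+(1-\chi)\bv_2=\sum_j(3-2\vp_j)\vp_j^2\bv_j$. By \eqref{eq:Dv} and the product rule,
\begin{gather*}
\tilde\bu-\bu=(\chi-\vp)(\bv_1-\bv_2),\qquad\D\tilde\bu=\bA+\bA',\\
\bA'=(\chi-\vp)(\D\bv_1-\D\bv_2)+6m(\bv_1-\bv_2)\odot\nabla\vp.
\end{gather*}
From \eqref{eq:chi} and \eqref{eq:basic}, we get
\[
\|\tilde\bu-\bu\|_{\rL^2\rL^2}\leq Cr^{-1/2},\qquad\|\bA'\|_{\rL^2\rL^1}\leq C\eps^{1/4}+C(r\eps)^{-1/2}.
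\]
Since $\bu$ is solenoidal,
\[
\bu-\hat\bu=2\bbP\Delta^{-1}\Div(\D\bu-\bA)=2\bbP\Delta^{-1}\Div\big(\bA'+\D(\bu-\tilde\bu)\big).
\]
Thus $\|\bu-\hat\bu\|_{\rL^2\rL^1}\leq C\kappa$. It remains to note that $\vp_j(\bv_j-\bu)=\pm m(\bv_1-\bv_2)$ and $\bA-\D\hat\bu=\D(\tilde\bu-\hat\bu)-\bA'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ell$, let $\bU$ be given by \eqref{eq:U}, and put $\bz=\hat\bu-\bU$. Let $\cE^\bU$ be defined like $\cE$, with $\bU$ in place of $\bV$ in the kinetic term, and let
\[
\cD^\bU=\int\sum_j2\bar\nu_j\vp_j|\D\bv_j-\D\bU|^2+rm|\bv_1-\bv_2|^2.
\]
By \eqref{eq:P2} and $|K_\ell\bV-\bV|\leq C\ell$,
\begin{equation}\label{eq:equiv}
\cE^\bU\leq C(\cE+\ell^2),\qquad\cE\leq C(\cE^\bU+\ell^2).
\end{equation}
Since $\bz=\langle\bu-\bU\rangle+2\bbP\Delta^{-1}\Div\sum_j\vp_j(\D\bv_j-\D\bU)$, we have
\begin{equation}\label{eq:z}
\|\bz\|_{\rH^1}^2\leq C(\cE_\ell+\cD^\bU).
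\end{equation}
In particular, $\|\bz\|_{\rL^2\rH^1}\leq C$ by \eqref{eq:basic} and \eqref{eq:P3}. For functions $I,J$ of time, we write $I\simeq J$ if for almost every $t$
\[
\Big|\int_0^t(I-J)\Big|\leq C\Big(L\int_0^t\cE+\int_0^t\sqrt\cE\,\|\bz\|_{\rH^1}+\ell^{1/4}+\kappa\ell^{-N}\Big).
\]
Note that $L\cE_\ell\simeq0$ and $\sqrt{\cE_\ell}\,\|\bz\|_{\rH^1}\simeq0$.

\step{Step 1: The relative energy inequality.}
We use \eqref{eq:mom} with $\bze=0$, where $\int\mu\,\bU\cdot\nabla\vp=\eps\int\nabla\vp\otimes\nabla\vp:\nabla\bU$, and subtract it from \eqref{eq:energy}. We add the mass balances tested with $\frac12\bar\rho_j|\bU|^2$, and the first mass balance tested with $\sigma\Div\bxi-\vt$. We also use $\partial_t\bchi+\Div(\bchi\bV)=0$ and add \eqref{eq:sharpweak} to the right-hand side. Observe that $|f||\vt|=-f\vt$ and
\[
-\sigma\int\bxi\cdot\nabla\chi=\sigma\int\vp\Div\bxi+O(\sqrt\eps).
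\]
We obtain for almost every $t$
\begin{equation}\label{eq:rel}
\cE^\bU(t)+\int_0^t\cD^\bU\leq\cE^\bU(0)+C\sqrt\eps+\int_0^t(I_1+I_2+I_3+I_4),
\end{equation}
where
\begin{align*}
I_1&=-\sum_j\int\rho_j(\bv_j-\bU)\cdot(\partial_t+\bv_j\cdot\nabla)\bU-\sum_j\int\nabla\bU:\mathrm d\fR_j+\int\rho(\bchi)\dot\bV\cdot\bz,\\
I_2&=-\sum_j\int2\bar\nu_j\vp_j\D\bU:(\D\bv_j-\D\bU)+\int2\nu(\bchi)\D\bV:\D\bz,\\
I_3&=-\eps\int\nabla\vp\otimes\nabla\vp:\nabla\bU+\sigma\int\vp\,(\partial_t+\bv_1\cdot\nabla)\Div\bxi-\sigma\int\bchi\,\bz\cdot\nabla\Div\bxi,\\
I_4&=-\int f\,(\partial_t\vt+\bV\cdot\bxi)-\int\vp\,(\bv_1-\bV)\cdot\bxi.
\end{align*}
We show that $I_k\simeq0$ for each $k$.

\step{Step 2: Inertia.}
Write
\[
(\partial_t+\bv_j\cdot\nabla)\bU=\dot\bV+\big((\partial_t+\bV\cdot\nabla)\bU-\dot\bV\big)+((\bv_j-\bV)\cdot\nabla)\bU.
\]
By \eqref{eq:P1} and \eqref{eq:P3}, the last two summands and the term with $\fR_j$ contribute $O(L\cE_\ell)$. By Lemma~\ref{lem:common}, we may then replace $\bv_j$ by $\hat\bu$. This gives
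\[
I_1\simeq-(\bar\rho_1-\bar\rho_2)\int f\,\dot\bV\cdot\bz.
\]
As $\dot\bV$ is Lipschitz continuous, this is $O(\|f\|_{\rH^{-1}}\|\bz\|_{\rH^1})$. Hence $I_1\simeq0$.

\step{Step 3: Viscosity.}
We have
\[
\sum_j\bar\nu_j\vp_j\D\bv_j=\nu(\vp)\bA+(\bar\nu_1-\bar\nu_2)m(\D\bv_1-\D\bv_2),
\]
and the last term is $O(\eps^{1/4})$ in $\rL^2\rL^1$. Next, $\int\nu(\vp)\D\bU:(\bA-\D\hat\bu)\simeq0$. Indeed, replacing $\vp$ by $K_\ell\vp$ costs $O(L\sqrt{\ell+\eps})$ by \eqref{eq:moll}, and then Lemma~\ref{lem:common} applies. Consequently,
\[
I_2\simeq-\int\big(2\nu(\vp)\D\bU-2\nu(\bchi)\D\bV\big):\D\bz.
\]
By \eqref{eq:P3}, the field $\nu(\vp)\D\bU$ equals $\sum_j\bar\nu_j\vp_j\D\bV_j$ up to an error $O(\sqrt{\cE_\ell}+\|m\|)$ in $\rL^2$. Therefore
\[
I_2\simeq-\int f\,\bB:\nabla\bz,\qquad\bB=2\bar\nu_1\D\bV_1-2\bar\nu_2\D\bV_2.
\]
Since $\Div\bz=0$, we may replace $\bB$ by $\bB'=\bB-(\bxi\cdot\bB\bxi)\bI$. The tangential stress in \eqref{eq:sharp} is continuous, so $\bB'\bxi=0$ on $\Gamma$. Hence $\bB'=\bB'\Pi+O(|\vt|)$. Using $\|f\vt\|^2\leq C\cE$, \eqref{eq:Pi} and an integration by parts, we arrive at
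\[
I_2\simeq\sum_{i,k,l}\big\langle X_{kl}(fB'_{il}\xi_k),z_i\big\rangle_{\rH^{-1},\rH^1}.
\]
By \eqref{eq:P2}, $I_2\simeq0$.

\step{Step 4: Capillarity.}
We replace $\bv_1$ by $\hat\bu=\bU+\bz$. The terms with $\bz$ combine to $\sigma\int f\,\bz\cdot\nabla\Div\bxi\simeq0$. In the remaining term of order zero in $\vp$, we replace $\vp$ by $\chi$. Because $\Div\bU=0$, we have $\bU\cdot\nabla\Div\bxi=\Div((\bU\cdot\nabla)\bxi-(\bxi\cdot\nabla)\bU)$. An integration by parts yields
\[
I_3\simeq-\sigma\int\nabla\chi\cdot\big(\partial_t\bxi+(\bU\cdot\nabla)\bxi\big)-\int\nabla\vp\cdot(\bq\cdot\nabla)\bU.
\]
In the last integral we insert $\nabla\vp=(\bq+m\bxi)/\eps$ and then
\[
\frac m\eps\bq=\sigma\Pi\nabla\chi+\frac m\eps(\bxi\cdot\bq)\bxi+\frac m\eps(1-|\bxi|^2)\bq.
\]
Both $|\bq|^2/\eps$ and $m(1-|\bxi|^2)|\bq|/\eps$ are at most $2\fe$. Thus
\[
I_3\simeq-\sigma\int\nabla\chi\cdot\bG(\bU)-\int\frac m\eps\,b\,\bxi\cdot\bq,\qquad b=\bxi\cdot(\nabla\bU)\bxi.
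\]
Here $\|b\|_{\rL^\infty}\leq CL$ and $\|b\|_{\rW^{1,\infty}}\leq C\ell^{-N}$. So \eqref{eq:P4} and Proposition~\ref{prop:equi} with $\eta=\ell$ give $I_3\simeq0$.

\step{Step 5: The volume error.}
The first term of $I_4$ is $O(\cE)$ by \eqref{eq:G}. In the second, we replace $\bv_1$ by $\hat\bu$. Since $\bchi\bxi=\nabla\max\{\vt,0\}$ and $\hat\bu-\bV$ is solenoidal,
\[
I_4\simeq-\int f\,(\hat\bu-\bV)\cdot\bxi=-\int f\,(\bz+\bw+K_\ell\bV-\bV)\cdot\bxi.
\]
By \eqref{eq:P2} and \eqref{eq:P4}, $I_4\simeq0$.

\step{Step 6: Conclusion.}
By \eqref{eq:z} and Young's inequality, the term $\sqrt\cE\|\bz\|_{\rH^1}$ can be absorbed. In view of \eqref{eq:equiv}, we conclude that
\begin{equation}\label{eq:osgood}
\cE(t)+\int_0^t\cD^\bU\leq C\Big(\cE(0)+\ln(1/\ell)\int_0^t\cE+\ell^{1/4}+\kappa\ell^{-N}\Big).
\end{equation}
Outside a single null set of times, this holds for all $\ell=2^{-k}$ with $k\geq3$. Put
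\[
y(t)=y_0+\int_0^t\cE,\qquad y_0=\cE(0)+\kappa^{1/(4N+1)}.
\]
As long as $y(t)\leq\frac12$, choose the dyadic number $\ell\in[y(t)^4,2y(t)^4)$. Then $\kappa\ell^{-N}\leq y(t)$, and \eqref{eq:osgood} gives $y'\leq Cy\ln(1/y)$. Hence $y(t)\leq y_0^{\exp(-Ct)}$.

If $y_0$ is smaller than a fixed constant, this bound holds on all of $[0,T]$. Otherwise, the assertion of the theorem follows from \eqref{eq:basic}. In the first case, we apply \eqref{eq:osgood} with the $\ell$ belonging to $y(T)$ and obtain
\[
\|\cE\|_{\rL^\infty(0,T)}+\int_0^T\cD^\bU\leq C\sqrt{y(T)}.
\]
Finally, $\|f\|_{\rL^1}\leq C\tau+\cE/\tau$ for every $\tau>0$, so $\|f\|_{\rL^1}\leq C\sqrt\cE$. By \eqref{eq:P3}, $\|\nabla\bU-\nabla\bV\|^2\leq C(\cE_\ell+\|f\|_{\rL^1})$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the given data, $\bq=0$ and $m\leq|f|\leq\mathrm e^{-|\vt|/\eps}$ at $t=0$. Hence $\cE(0)\leq C\eps^2$ and $E_0+\eps I_0\leq C+C\int m/\eps\leq C$. Moreover, $\delta$ is bounded by a positive power of $\eps$ for small $\eps$. Now apply Theorems~\ref{thm:ex} and~\ref{thm:main}.
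\end{proof}

\section{Equipartition of the Interfacial Energy}\label{sec:equi}

This section proves Proposition~\ref{prop:equi}. We first show that the capillary force dominates the balance of relative momentum.

\begin{lemma}\label{lem:relmom}
Let $h\in\rC^\infty([0,1])$ with $h(0)=h(1)=0$, and let $\bze\in\rW^{1,\infty}(0,T;\rC^4)$. Then for all $t$
\[
\Big|\eps\int_0^t\!\!\int\mu\Div(h(\vp)\bze)\Big|\leq C\kappa\|h\|_{\rC^2}\|\bze\|_{\rW^{1,\infty}}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:mom} with $\bU=0$ and $g=\eps h/m$. Then $\vp\bphi_1=\eps h(\vp)\bze$ and $\|g\|_{\rC^1}\leq C\eps\|h\|_{\rC^2}$. We estimate the other terms by \eqref{eq:energy} and \eqref{eq:basic}, omitting the factor $C\|h\|_{\rC^2}\|\bze\|_{\rW^{1,\infty}}$. The inertial terms and the terms with $\fR_j$ are bounded by $\eps$. The viscous terms are bounded by $\eps(1+\|\nabla\vp\|_{\rL^2\rL^2})\leq C\sqrt\eps$. The friction term is bounded by $\eps(r\int_0^T\!\!\int m)^{1/2}\leq Cr^{1/2}\eps^{5/4}$. Now use \eqref{eq:kappa}.
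\end{proof}

\begin{lemma}\label{lem:q}
We have $\eps\|\mu\|_{\rL^2\rL^2}^2\leq C$, and for all $t\in[0,T]$ and $\eta\in(0,1)$
\[
\int_0^t\!\!\int\Big(\eps|\nabla\bq|^2+\frac{|\bq|^3}{\eps(m+\eta)}\Big)\leq C\int_0^t\cE+C\kappa.
\]
\end{lemma}

\begin{proof}
Since $|\Phi(\vp)|\leq C|\ln\eps|(m+\eps)$, we have $\int|\Phi(\vp)|\leq C\sqrt\eps|\ln\eps|$. Multiplying \eqref{eq:BD} by $\eps^2$ therefore gives
\[
-\eps^2\int_0^t\!\!\int\mu\Delta\vp\leq C\eps+Cr\eps^{5/2}|\ln\eps|\leq C\kappa.
\]
Together with Lemma~\ref{lem:relmom} for $h=m$ and $\bze=\bxi$, this yields
\begin{equation}\label{eq:mudivq}
-\eps\int_0^t\!\!\int\mu\Div\bq\leq C\kappa.
\end{equation}
Using $W'=mm'$ and $\eps\nabla\vp=\bq+m\bxi$, we compute
\[
\mu=-\Div\bq+\varrho,\qquad\varrho=-\frac{m'}\eps\bxi\cdot\bq+\frac{mm'}\eps(1-|\bxi|^2)-m\Div\bxi.
\]
Here $\eps\|\varrho\|^2\leq C(\cE+\eps^2)$. So \eqref{eq:mudivq} and Young's inequality give $\eps\int_0^t\|\Div\bq\|^2\leq C\int_0^t\cE+C\kappa$, and the bound for $\mu$ follows. As $\bxi$ is a gradient,
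\[
\partial_kq_l-\partial_lq_k=\frac{m'}\eps(\xi_kq_l-\xi_lq_k).
\]
Thus $\eps\|\partial_kq_l-\partial_lq_k\|^2\leq C\cE$, and the bound for $\nabla\bq$ is proved.

For the cubic term, we adapt the integration by parts behind the inequality of Lions and Villani~\cite{LV}. Let $Z(s)=\int_{1/2}^s(m+\eta)^{-2}$, so that $|Z|\leq4/(m+\eta)$. For almost every time, $\bq\in\rH^1\subset\rL^6$, and
\begin{align*}
\frac1{2\eps}\int\frac{|\bq|^4}{(m+\eta)^2}-\frac1{2\eps}\int|\bq|^2&\leq\int\frac{|\bq|^2\bq\cdot(\bq+m\bxi)}{\eps(m+\eta)^2}\\
&=-\int Z(\vp)\Div(|\bq|^2\bq)\leq C\int\frac{|\bq|^2|\nabla\bq|}{m+\eta}.
\end{align*}
By Young's inequality, $\eps^{-1}\int|\bq|^4(m+\eta)^{-2}\leq C(\cE+\eps\|\nabla\bq\|^2)$. The cubic term is bounded by this quantity plus $\eps^{-1}\|\bq\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Let $h$ be the regularized mixing entropy defined by
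\[
h''=\frac1{m+\eta},\qquad h(0)=h(1)=0.
\]
Then $\|h\|_{\rC^2}\leq C/\eta$. Put $\bze=b\bxi$ and $\bT=(\frac{\eps^2}2|\nabla\vp|^2+W)\bI-\eps^2\nabla\vp\otimes\nabla\vp$. Since $\eps\mu\nabla\vp=\Div\bT$, an integration by parts gives
\[
\eps\int\mu\Div(h(\vp)\bze)=\frac12\int h''\,(\eps^2|\nabla\vp|^2-m^2)\,\bze\cdot\nabla\vp-\int h'\,\bT:\nabla\bze+\eps\int\mu h\Div\bze.
\]
We have $\int|\bT|\leq C\eps$ and $\eps\|\mu\|_{\rL^2\rL^2}\leq C\sqrt\eps$. So Lemma~\ref{lem:relmom} shows that the time integral of the first term on the right is at most $C\kappa\eta^{-1}\|b\|_{\rW^{1,\infty}}$ in absolute value. Its integrand is
\[
\frac{b\,\big(2m\,\bxi\cdot\bq+|\bq|^2-m^2(1-|\bxi|^2)\big)\big(m|\bxi|^2+\bxi\cdot\bq\big)}{2\eps(m+\eta)}=\frac{b\,m^2\,\bxi\cdot\bq}{\eps(m+\eta)}+O\Big(|b|\,\fe+\frac{|b||\bq|^3}{\eps(m+\eta)}\Big).
\]
Lemma~\ref{lem:q} controls the remainder. This proves the proposition with $m^2/(m+\eta)$ in place of $m$.

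The difference of the two weights is $k=m\eta/(m+\eta)$. It suffices to show that $\int k^2/\eps\leq C(\cE+\eta)$, because then $\int k|\bq|/\eps\leq C(\cE+\eta)$. We have
\[
\frac{k^2}\eps=\frac{k^2}\eps(1-|\bxi|^2)+\frac{k^2}m\,\bxi\cdot\nabla\vp-\frac{k^2}{\eps m}\,\bxi\cdot\bq,\qquad\frac{k^2}m\leq k\leq\min\{m,\eta\}.
\]
The first term is at most $2\fe$. The second is $\bxi\cdot\nabla$ applied to a function of $\vp$ bounded by $\eta$, so its integral is $O(\eta)$. The third is at most $k^2/(2\eps)+\fe$. The claim follows.
\end{proof}

\section{The Adapted Test Velocity}\label{sec:test}

The proof of Proposition~\ref{prop:test} rests on the following coercivity property of the relative energy.

\begin{lemma}\label{lem:neg}
Let $\frac12<s\leq1$, let $F$ be measurable with $|F|\leq1$, and let $X=X_{kl}$. Then
\[
\|F\|_{\rH^{-s}}^2\leq\frac C{2s-1}\int|F||\vt|,\qquad\|X\chi\|_{\rH^{-s}}^2\leq\frac C{2s-1}\int\fe.
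\]
\end{lemma}

\begin{proof}
Plancherel's theorem gives $\|G\|_{\rH^{-s}}^2\leq C\int_0^1\lambda^{2s-1}\|K_\lambda G\|^2\dd\lambda$, uniformly in $s$. Since $K_\lambda$ preserves integrals, it is enough to prove the pointwise bounds
\begin{equation}\label{eq:pointwise}
|K_\lambda F|^2\leq\frac C\lambda K_\lambda(|F||\vt|),\qquad|K_\lambda X\chi|^2\leq\frac C\lambda K_\lambda\fe\qquad\text{for }0<\lambda\leq1.
\end{equation}
The set $\{|\vt|<\tau\}$ meets any ball of radius $R$ in measure at most $C\tau R^{d-1}$. Hence
\[
|K_\lambda F|\leq C\tau/\lambda+\tau^{-1}K_\lambda(|F||\vt|)\qquad\text{for every }\tau>0.
\]
Optimizing in $\tau$ gives the first bound.

For the second, note that $|K_\lambda X\chi|+|K_\lambda(\bxi\cdot\nabla\chi)|\leq C/\lambda$, because $0\leq\chi\leq1$. This settles the case $K_\lambda\fe\geq1/\lambda$. Now let $K_\lambda\fe<1/\lambda$ at the point considered. By \eqref{eq:chi},
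\[
K_\lambda(m^2/\eps)\leq2K_\lambda\fe+2\sigma K_\lambda(\bxi\cdot\nabla\chi)\leq C/\lambda.
\]
Since $X\chi=6m(\xi_kq_l-\xi_lq_k)/\eps$, the Cauchy--Schwarz inequality yields
\[
|K_\lambda X\chi|^2\leq CK_\lambda(m^2/\eps)\,K_\lambda\fe\leq C\lambda^{-1}K_\lambda\fe.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
The field $\bV$ is Lipschitz continuous, and $f$ is bounded in $\rW^{1,\infty}(0,T;\rH^{-1})$ by the mass balance. The smoothing property of $K_\ell$ gives the bound in $\rW^{1,\infty}(0,T;\rC^5)$.

\step{Ad \eqref{eq:P1}.}
The bound for $\bw$ holds since $|f|\leq1$. The Calder\'on--Zygmund operator $\nabla\bbP\Delta^{-1}\Div$ has norm at most $Cp$ on $\rL^p$ for $p\geq2$. The operator $K_\ell\colon\rL^p\to\rL^\infty$ has norm at most $C\ell^{-d/p}$. Choose $p=L$.

\step{Ad \eqref{eq:P2}.}
We apply Lemma~\ref{lem:neg} with $s=1$ and Lemma~\ref{lem:mult} with $(s,s')=(1,0)$. For $X=X_{kl}$, we use
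\begin{equation}\label{eq:Xf}
Xf=X\chi+X(\vp-\chi),\qquad\|X(\vp-\chi)\|_{\rH^{-1}}\leq C\|m\|\leq C\sqrt\eps.
\end{equation}

\step{Ad \eqref{eq:P3}.}
Every matrix field $\bF$ satisfies
\[
\|\nabla\bbP\Delta^{-1}\Div\bF-\bF\|\leq C\Big(|\langle\bF\rangle|+\|\tr\bF\|+\sum_{i,k,l}\|\partial_lF_{ik}-\partial_kF_{il}\|_{\rH^{-1}}\Big).
\]
Indeed, the first and last terms bound $\bF-\nabla\Delta^{-1}\Div\bF$. Together with $\tr\bF$, they also bound the divergence of $\Delta^{-1}\Div\bF$.

For $\bF=f\ba\otimes\bxi$, we have $\partial_lF_{ik}-\partial_kF_{il}=X_{kl}(fa_i)$ and $|\tr\bF|\leq C|f||\vt|$. So the right-hand side is $O(\sqrt{\cE_\ell})$ by \eqref{eq:P2}. Moreover, $\|f\nabla\bY-\bF\|^2\leq C\cE$ by \eqref{eq:Y}. Together with \eqref{eq:moll}, this proves
\begin{equation}\label{eq:gradw}
\|\nabla\bw-f\nabla\bY\|^2+\|\nabla K_\ell\bV-\nabla\bV\|^2\leq C\cE_\ell.
\end{equation}
Since $\nabla\bV+f\nabla\bY=\vp_1\nabla\bV_1+\vp_2\nabla\bV_2$, the first estimate follows.

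For the second, the Lipschitz continuity of $\bV$ and $\dot\bV$ gives $(\partial_t+\bV\cdot\nabla)K_\ell\bV=\dot\bV+O(\ell)$ uniformly. As $|\bV-\bV_1|\leq C|\vt|$, \eqref{eq:gradw} shows that $\|((\bV-\bV_1)\cdot\nabla)\bw\|^2\leq C\cE_\ell$. It remains to estimate
\[
(\partial_t+\bV_1\cdot\nabla)\bw=\cT_\ell\big((\partial_t+\bV_1\cdot\nabla)(f\nabla\bY)\big)+[\bV_1\cdot\nabla,\cT_\ell](f\nabla\bY).
\]
By Lemma~\ref{lem:mult}, its norm is at most $C\|f\|_{\rH^{-1}}+C\|\partial_tf+\Div(f\bV_1)\|_{\rH^{-1}}$. The mass balances give
\[
\partial_tf+\Div(f\bV_1)=-\Div\big(\vp(\bv_1-\bV)-\vp(1-\bchi)\bY\big).
\]
Since $\vp(1-\bchi)|\bY|\leq C|f||\vt|$, the right-hand side is $O(\sqrt\cE)$ in $\rH^{-1}$.

\step{Ad \eqref{eq:P4}.}
We choose $s=\frac12+\frac1L$. Then $\ell^{1-2s}=\mathrm e^2$, and Lemma~\ref{lem:neg} gives
\begin{equation}\label{eq:minus}
\|f\|_{\rH^{-s}}+\|\chi-\bchi\|_{\rH^{-s}}+\|X\chi\|_{\rH^{-s}}\leq C\sqrt{L\cE}.
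\end{equation}
We write $X\bw=\cT_\ell X(f\nabla\bY)+[X,\cT_\ell](f\nabla\bY)$ and use \eqref{eq:Xf} and Lemma~\ref{lem:mult}. This yields
\begin{equation}\label{eq:plus}
\|\bw\|_{\rH^s}\leq C\sqrt{L\cE},\qquad\|X\bw\|_{\rH^s}\leq C\sqrt{L\cE}+C\sqrt\eps/\ell.
\end{equation}
In particular, $|\int f\,\bw\cdot\bxi|\leq CL\cE$. Next, we split
\[
\bG(\bU)=\bG(K_\ell\bV)+\Pi(\nabla\bw)^{\mathrm T}\bxi+(\bw\cdot\nabla)\bxi.
\]

Because $\bV$ and $(\nabla\bV)^{\mathrm T}\bxi$ are Lipschitz continuous, $\bG(K_\ell\bV)=\bG(\bV)+O(\ell)$. By \eqref{eq:G} and \eqref{eq:xi},
\[
\sigma|\nabla\chi\cdot\bG(\bV)|=\frac m\eps|(\bq+m\bxi)\cdot\bG(\bV)|\leq C\frac m\eps\big(|\bq||\vt|+m\vt^2\big)\leq C\fe.
\]
As $\|\nabla\chi\|_{\rL^1}\leq C$, the first summand contributes $O(\cE+\ell)$.

By \eqref{eq:Pi}, the second summand contributes
\[
\sum_i\sum_{k<l}\int\xi_i\,X_{kl}\chi\,X_{kl}w_i.
\]
This is $O(L\cE+\kappa\ell^{-2})$ by \eqref{eq:minus} and \eqref{eq:plus}.

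For the third summand, we decompose $\nabla\chi=\Pi\nabla\chi+(1-|\bxi|^2)\nabla\chi+(\bxi\cdot\nabla\chi)\bxi$. The first part contributes $O(L\cE)$, again by \eqref{eq:Pi}, \eqref{eq:minus} and \eqref{eq:plus}. The second contributes $O(\cE)$, since $(1-|\bxi|^2)|\nabla\chi|\leq C\fe$ and $|\bw|\leq C$. In the last part, $\nabla|\bxi|^2$ vanishes on $\Gamma$, so that
\[
\frac12\int(\bxi\cdot\nabla\chi)\,\bw\cdot\nabla|\bxi|^2=-\frac12\int(\chi-\bchi)\Div\big(\bxi\,(\bw\cdot\nabla|\bxi|^2)\big).
\]
The absolute value of this expression is at most
\[
C\|\chi-\bchi\|_{\rH^{-s}}\|\bw\|_{\rH^s}+C\|\nabla\bw\|_{\rL^\infty}\int|f||\vt|\leq CL\cE.\qedhere
\]
\end{proof}

\section{Existence of Dissipative Weak Solutions}\label{sec:ex}

We now prove Theorem~\ref{thm:ex}. In this section, constants may depend on $\eps$, $r$ and the data. We discretize the fluxes $\bJ_j=\vp_j\bv_j$ rather than the velocities. The constraint then becomes linear, and both the energy identity and the Bresch--Desjardins identity hold exactly for the discrete system. Regularizations of the following type are common for degenerate viscosities; see for instance \cite{VY}.

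For $0<\gamma<\frac12$, let $\gamma_0=|\ln\gamma|^{-1/2}$ and $\Psi=m^{-2}$. Note that $\Psi''=6(m')^2m^{-4}+4m^{-3}>0$. Put
\[
\mu_\gamma=\mu+\gamma\Delta^4\vp+\gamma\Psi'(\vp),\qquad R_\gamma=rm+\gamma_0,\qquad E_\gamma=E+\gamma\int\big(\tfrac12|\Delta^2\vp|^2+\Psi(\vp)\big),
\]
and let $\cD_\gamma$ be $\cD$ with $R_\gamma$ in place of $rm$.

We use the Aubin--Lions--Simon lemma \cite{Si} in the following form. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact. Then a set bounded in $\rL^2B_0$ whose time derivatives are bounded in $\rL^1B_1$ is relatively compact in $\rL^2B$.

\subsection{The Galerkin System}
Let $\mathbb Y_n$ be the space of pairs $(\bpsi_1,\bpsi_2)$ of trigonometric polynomials of degree at most $n$ with $\Div(\bpsi_1+\bpsi_2)=0$. We seek a trigonometric polynomial $\vp(t)$ of degree at most $n$ with values in $(0,1)$, and $(\bJ_1,\bJ_2)(t)\in\mathbb Y_n$. With $\bv_j=\bJ_j/\vp_j$, we require $\partial_t\vp+\Div\bJ_1=0$ and
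\begin{multline}\label{eq:gal}
\sum_j\int\Big(\bar\rho_j\big(\partial_t\bv_j+(\bv_j\cdot\nabla)\bv_j\big)\cdot\bpsi_j+\bS_j:\nabla\frac{\bpsi_j}{\vp_j}\Big)\\
+\int R_\gamma(\bv_1-\bv_2)\cdot\Big(\frac{\bpsi_1}{\vp_1}-\frac{\bpsi_2}{\vp_2}\Big)+\int\bpsi_1\cdot\nabla\mu_\gamma=0
\end{multline}
for all $(\bpsi_1,\bpsi_2)\in\mathbb Y_n$. The initial values are the Fourier truncations of $\vp_0$ and $\vp_{j,0}\bv_{j,0}$, with $n$ large. The mass matrix is positive definite, so this system of ordinary differential equations has a local solution. Both mass balances hold pointwise.

\head{Energy.}
Choosing $\bpsi_j=\bJ_j$ gives $\frac{\mathrm d}{\mathrm dt}E_\gamma+\cD_\gamma=0$. Hence $\vp$ is bounded in $\rH^4\subset\rC^2$ and $\int m^{-2}$ is bounded, for fixed $\gamma$. If $m$ attains its minimum at $x_0$, then $m(x)\leq m(x_0)+C_\gamma|x-x_0|^2$. Since $|x|^{-4}$ is not integrable at the origin, it follows that $m\geq c_\gamma>0$, uniformly in $n$ and $t$. The solution is therefore global.

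\head{Bresch--Desjardins identity.}
The pair $\bpsi_j=\nabla\vp_j$ belongs to $\mathbb Y_n$. The mass balance implies
\[
\vp_j(\partial_t+\bv_j\cdot\nabla)\nabla\ln\vp_j=-\Div\big(\vp_j(\nabla\bv_j)^{\mathrm T}\big).
\]
From this we obtain
\begin{align*}
\int\big(\partial_t\bv_j+(\bv_j\cdot\nabla)\bv_j\big)\cdot\nabla\vp_j&=\frac{\mathrm d}{\mathrm dt}\int\bv_j\cdot\nabla\vp_j-\int\vp_j\nabla\bv_j:(\nabla\bv_j)^{\mathrm T},\\
\int\bS_j:\nabla^2\ln\vp_j&=\bar\nu_j\frac{\mathrm d}{\mathrm dt}\int\frac{|\nabla\vp_j|^2}{\vp_j}.
\end{align*}
The function $\Phi_\gamma=(r+2\gamma_0)\Phi-\gamma_0\ln m$ satisfies $\Phi_\gamma''=R_\gamma/m^2$. As $\bJ_1=\vp\bu+m(\bv_1-\bv_2)$ with $\bu=\bJ_1+\bJ_2$ solenoidal, the friction term in \eqref{eq:gal} equals $\frac{\mathrm d}{\mathrm dt}\int\Phi_\gamma(\vp)$. Altogether,
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int\Big(\sum_j\Big(\bar\rho_j\bv_j\cdot\nabla\vp_j+\bar\nu_j\frac{|\nabla\vp_j|^2}{\vp_j}\Big)+\Phi_\gamma(\vp)\Big)+\sum_j\int\rho_j|\nabla\bv_j-\D\bv_j|^2\\
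-\int\mu\Delta\vp+\gamma\int\big(|\nabla\Delta^2\vp|^2+\Psi''(\vp)|\nabla\vp|^2\big)=\sum_j\int\rho_j|\D\bv_j|^2.
\end{multline*}
The right-hand side is at most $\frac12c_*\cD$. Moreover,
\[
|\bar\rho_j\bv_j\cdot\nabla\vp_j|\leq\bar\nu_j|\nabla\vp_j|^2/\vp_j+\tfrac14c_*\rho_j|\bv_j|^2,\qquad\Phi\leq0.
\]
We integrate in time and use the energy identity. This gives \eqref{eq:BD} with the right-hand side $c_*(E_\gamma(0)+I_0)+C\gamma_0$, where $I_0$ refers to the truncated data. Since $-\int\mu\Delta\vp\geq\eps\|\Delta\vp\|^2-C$, we also obtain
\begin{equation}\label{eq:unif}
\gamma_0\sup_t\int|\ln m|+\int_0^T\!\!\int\Big(|\nabla^2\vp|^2+\sum_j\vp_j|\nabla\bv_j|^2+\gamma|\nabla\Delta^2\vp|^2+\gamma\Big|\nabla\frac1m\Big|^2\Big)\leq C,
\end{equation}
with $C$ independent of $n$ and $\gamma$.

\subsection{The Limit $n\to\infty$}
For fixed $\gamma$, the functions $\vp$ are bounded in $\rL^\infty\rH^4\cap\rL^2\rH^5\cap\rH^1(0,T;\rL^2)$. The fields $\bv_j$ and $\bJ_j$ are bounded in $\rL^\infty\rL^2\cap\rL^2\rH^1$. Along a subsequence, $\vp$ converges in $\rC([0,T];\rC^2)$, and $\bv_j$, $\bJ_j$ converge weakly.

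Let $Q_k$ be the orthogonal projection onto $\mathbb Y_k$. By \eqref{eq:gal}, $Q_k(\bar\rho_1\bv_1,\bar\rho_2\bv_2)$ has a time derivative bounded in $\rL^2\rL^2$, so it converges strongly for each $k$. On the other hand, $\|(1-Q_k)(\bJ_1,\bJ_2)\|_{\rL^2\rL^2}\leq C/k$. We can thus pass to the limit in $\sum_j\bar\rho_j\int_0^T\!\!\int\bv_j\cdot\bJ_j$, which shows that $\bv_j$ converges strongly in $\rL^2\rL^2$.

Now we pass to the limit in \eqref{eq:gal}, after integrating by parts in time and writing the term of highest order as $\gamma\int\Delta^2\bpsi_1\cdot\nabla\Delta^2\vp$. By density, the limit equation holds for all $\bpsi_j\in\rL^\infty\rH^4\cap\rH^1(0,T;\rL^2)$ with $\Div(\bpsi_1+\bpsi_2)=0$. In particular, it holds for $\bpsi_j=\vp_j\bphi_j$ with $\bphi_j$ as in \eqref{eq:pairs}. Using the mass balances, we obtain \eqref{eq:mom} with $\fR_j=0$ and with the additional term $-\int_0^t(T_1+T_2+T_3)$ on the right. Here, with $h=mg$,
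\begin{gather*}
T_1=\gamma_0\int(\bv_1-\bv_2)\cdot g(\vp)\bze,\qquad T_2=\gamma\int\Delta^2\big(\vp\bU+h(\vp)\bze\big)\cdot\nabla\Delta^2\vp,\\
T_3=-\gamma\int P_h(\vp)\Div\bze,\qquad P_h(s)=\int_{1/2}^s\Psi''h.
\end{gather*}
The energy inequality, the approximate form of \eqref{eq:BD}, and \eqref{eq:unif} persist by lower semicontinuity.

\subsection{The Limit $\gamma\to0$}
The three additional terms tend to zero in $\rL^1(0,T)$. For $T_1$, this follows from $\gamma_0\|\bv_1-\bv_2\|_{\rL^2\rL^2}^2\leq C$. For $T_2$, Moser's inequality and interpolation give
\[
|T_2|\leq C\gamma\|\vp\|_{\rH^5}(1+\|\vp\|_{\rH^4})\leq C\gamma\big(1+\|\vp\|_{\rH^5}^{7/4}\big),
\]
and $\gamma\|\vp\|_{\rL^2\rH^5}^2\leq C$. For $T_3$, note that $|P_h|\leq Cm^{-2}$. By \eqref{eq:unif} and the energy bound, $\sqrt\gamma/m$ is bounded in $\rL^2\rH^1\subset\rL^2\rL^6$. Also $|\{m(t)<\gamma^{1/4}\}|\leq C/(\gamma_0|\ln\gamma|)=C\gamma_0$. Hence
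\[
\gamma\int_0^T\!\!\int m^{-2}\leq C\gamma^{1/2}+C\gamma_0^{2/3}\to0.
\]

Along a subsequence, $\vp$ converges in $\rC([0,T];\rL^2)\cap\rL^2\rH^1\cap\rL^2\rC^0$ and weakly in $\rL^2\rH^2$. We claim that the fluxes $\bJ_j$ converge strongly in $\rL^2\rL^2$. An integration by parts gives $\int|\nabla\vp_j|^4/\vp_j^2\leq C\|\nabla^2\vp\|^2$. So
\[
\nabla\bJ_j=\vp_j\nabla\bv_j+2\sqrt{\vp_j}\bv_j\otimes\nabla\sqrt{\vp_j}
\]
is bounded in $\rL^2\rL^{4/3}$. The fields
\[
\bbP(\bar\rho_1\bJ_1+\bar\rho_2\bJ_2)\qquad\text{and}\qquad\by=\bar\rho_1\vp_2\bJ_1-\bar\rho_2\vp_1\bJ_2
\]
are thus bounded in $\rL^2\rW^{1,4/3}$. The momentum equation with $g=1$ bounds their time derivatives in $\rL^1\rH^{-6}$. As $\rW^{1,4/3}$ embeds compactly into $\rL^2$, both fields converge strongly in $\rL^2\rL^2$. With $\hat\rho=\bar\rho_1\vp_2+\bar\rho_2\vp_1$, we have
\[
\hat\rho\bJ_1=\by+\bar\rho_2\vp_1\bu,\qquad\hat\rho\bJ_2=-\by+\bar\rho_1\vp_2\bu,\qquad\hat\rho(\bar\rho_1\bJ_1+\bar\rho_2\bJ_2)=(\bar\rho_1-\bar\rho_2)\by+\bar\rho_1\bar\rho_2\bu.
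\]
The last identity shows that $\bbP(\bu/\hat\rho)$ converges strongly. We can therefore pass to the limit in $\int_0^T\!\!\int|\bu|^2/\hat\rho=\int_0^T\!\!\int\bu\cdot\bbP(\bu/\hat\rho)$, and $\bu$ converges strongly. The first two identities now prove the claim.

In the limit, set $\bv_j=\bJ_j/\vp_j$ on $\{\vp_j>0\}$. On the same set, let $\sqrt{\vp_j}\D\bv_j$ be the weak limit of the corresponding approximations. Both fields are set to zero elsewhere. Define $\fR_j$ as the weak-$*$ limit of the approximations of $\rho_j\bv_j\otimes\bv_j$, minus $\rho_j\bv_j\otimes\bv_j$. By Fatou's lemma, $\fR_j\geq0$.

The convective terms converge because $g_j(\vp)$ converges in $\rL^2\rC^0$. Every other term in \eqref{eq:Dv} and \eqref{eq:mom} is a product of a weakly and a strongly convergent factor. Finally, \eqref{eq:energy} and \eqref{eq:BD} follow by lower semicontinuity, since $E_\gamma(0)\to E_0$ and $-\int\mu\Delta\vp=\int(\eps|\Delta\vp|^2+\eps^{-1}W''(\vp)|\nabla\vp|^2)$. This proves Theorem~\ref{thm:ex}.\qed

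\section{Interfacial Slip}\label{sec:slip}

In this section we prove Theorem~\ref{thm:slip}. All functions depend only on $t$ and $x=x_d$, and integrals are taken with respect to $x$. We let $\Omega_1=\{0<x<\pi\}$, $\Omega_2=\{-\pi<x<0\}$ and $\Gamma=\{0,\pi\}$.

\head{The classical flow.}
Let $A_0$ be the first non-constant Neumann eigenfunction of
\[
-(\nu(\bchi)A_0')'=\lambda\rho(\bchi)A_0\quad\text{on }(-\tfrac\pi2,\tfrac\pi2),
\]
extended evenly about $\pm\frac\pi2$. Then $\bV=\mathrm e^{-\lambda t}A_0(x)\mathbf e_1$ is a smooth solution of \eqref{eq:sharp} with constant pressure. By Sturm's theorem, $A_0$ has exactly one zero in $(-\frac\pi2,\frac\pi2)$. The stress $\nu(\bchi)A_0'$ is strictly monotone on each side of this zero and vanishes at $\pm\frac\pi2$. So it does not vanish on $\Gamma$.

\head{The phase field.}
The periodic orbits of $\phi''=W'(\phi)$ around $\frac12$ fill the interior of a heteroclinic loop. The loop is formed by $\theta(s)=(1+\mathrm e^{-s})^{-1}$ and its reflection. The periods vary continuously, and they tend to $2\sqrt2\pi$ at the center and to $\infty$ at the loop. For small $\eps$, we thus find a solution $\vp$ of $\mu=0$ with minimal period $2\pi$, with $\vp=\frac12$ on $\Gamma$, and with $\frac12<\vp_j<1$ in $\Omega_j$.

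As $\eps\to0$, the orbits approach the loop. Hence $\vp(\eps s)\to\theta(s)$ and $\vp(\pi-\eps s)\to\theta(s)$ locally uniformly. Since $W'(s)\geq s/4$ on $[0,\frac14]$ and $W(s)=W(1-s)$, the comparison principle gives
\[
m\leq C\mathrm e^{-\dist(x,\Gamma)/(2\eps)}.
\]
The first integral of the equation gives $\eps|\vp'|\leq m$. Moreover, $\int_{\mathbb R}m(\theta)=1$ and $\int_{\mathbb R}m(\theta)^2=\sigma$. By dominated convergence, $\vp\to\bchi$ in $\rL^1$, the quantity $\eps I_0$ is bounded, and $\int m^2/\eps\to2\sigma$. Since $\frac\eps2|\vp'|^2+W/\eps\leq m^2/\eps$ and $\int\bxi\cdot\nabla\chi\to2$, it follows from \eqref{eq:chi} that $\int\fe\to0$.

\head{The velocities.}
With this $\vp$, $p=0$ and $\bv_j=a_j(t,x)\mathbf e_1$, system \eqref{eq:model} reduces to the linear parabolic system
\begin{equation}\label{eq:shear}
\bar\rho_j\vp_j\partial_ta_j-(\bar\nu_j\vp_ja_j')'=(-1)^jrm(a_1-a_2),\qquad a_j(0)=A_0.
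\end{equation}
Its solution is smooth for $t>0$ and satisfies the energy identity. Inequality \eqref{eq:BD} is trivial because $\mu=0$ and $\Phi\leq0$. We have thus found a dissipative weak solution with $\fR_j=0$, bounded $E_0$ and $\cE(0)\to0$.

The energy identity bounds $\sqrt{\vp_j}a_j$ in $\rL^\infty\rL^2$, and it bounds $\sqrt{\vp_j}a_j'$ and $\sqrt{rm}(a_1-a_2)$ in $\rL^2\rL^2$. Along a subsequence, $a_j\rightharpoonup A_j$ in $\rL^2\rH^1(\Omega_j)$, and the traces on $\Gamma$ converge weakly in $\rL^2(0,T)$. Furthermore, $\vp_ja_j\rightharpoonup1_{\Omega_j}A_j$ and $\vp_ja_j'\rightharpoonup1_{\Omega_j}A_j'$.

Test \eqref{eq:shear} with smooth functions $\phi_j$ that vanish at $t=T$, and sum over $j$. Only the friction term needs attention. Fix $\Lambda>0$ and $x_0\in\Gamma$. For $|x-x_0|\leq\Lambda\eps$, both $\vp_j$ are bounded below by a constant depending on $\Lambda$. Hence
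\[
|a_j(t,x)-a_j(t,x_0)|\leq C_\Lambda\sqrt\eps\,\|\sqrt{\vp_j}a_j'(t)\|,\qquad\int_{|x-x_0|\leq\Lambda\eps}rm\to\beta\big(\theta(\Lambda)-\theta(-\Lambda)\big).
\]
By the Cauchy--Schwarz inequality, the region $\dist(x,\Gamma)>\Lambda\eps$ contributes at most $C\mathrm e^{-\Lambda/4}$. Letting first $\eps\to0$ and then $\Lambda\to\infty$, we obtain
\[
\sum_j\int_0^T\!\!\int_{\Omega_j}\big(\bar\nu_jA_j'\phi_j'-\bar\rho_jA_j\partial_t\phi_j\big)+\beta\int_0^T\sum_{x\in\Gamma}(A_1-A_2)(\phi_1-\phi_2)=\sum_j\int_{\Omega_j}\bar\rho_jA_0\phi_j(0).
\]
This is the weak form of the slip problem for $\bV^\beta=\sum_j1_{\Omega_j}A_j\mathbf e_1$. Its solution is unique by the energy method, so the whole family converges. If $\bV^\beta$ were equal to $\bV$, then $A_1=A_2$ on $\Gamma$, and \eqref{eq:slip} would force the stress of $\bV$ to vanish there. This contradicts the choice of $A_0$, and Theorem~\ref{thm:slip} is proved.\qed

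\begin{thebibliography}{99}

\bibitem{AbF} A.~Abbatiello and E.~Feireisl. On a class of generalized solutions to equations describing incompressible viscous fluids. \emph{Ann. Mat. Pura Appl.} 199, 2020.

\bibitem{AF} H.~Abels and M.~Fei. Sharp interface limit for a Navier--Stokes/Allen--Cahn system with different viscosities. arXiv:2201.09343.

\bibitem{AFLM} H.~Abels, M.~Fei, Y.~Liu, and M.~Moser. Higher order convergence for the sharp interface limit of 3D Navier--Stokes/Allen--Cahn systems. arXiv:2606.30532.

\bibitem{AFeiM} H.~Abels, M.~Fei, and M.~Moser. Sharp interface limit for a Navier--Stokes/Allen--Cahn system in the case of a vanishing mobility. \emph{Calc. Var. Partial Differential Equations} 63, 2024.

\bibitem{AFM} H.~Abels, J.~Fischer, and M.~Moser. Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system. \emph{Arch. Ration. Mech. Anal.} 248, 2024.

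\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.} 22, 2012.

\bibitem{AGW} H.~Abels, H.~Garcke, and J.~Wittmann. Local well-posedness for a diffuse interface model for two-phase flows from mixture theory. arXiv:2607.29298.

\bibitem{AL} H.~Abels and D.~Lengeler. On sharp interface limits for diffuse interface models for two-phase flows. \emph{Interfaces Free Bound.} 16, 2014.

\bibitem{BD} D.~Bresch and B.~Desjardins. Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model. \emph{Comm. Math. Phys.} 238, 2003.

\bibitem{BDGG} D.~Bresch, B.~Desjardins, J.-M.~Ghidaglia, and E.~Grenier. Global weak solutions to a generic two-fluid model. \emph{Arch. Ration. Mech. Anal.} 196, 2010.

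\bibitem{BDL} D.~Bresch, B.~Desjardins, and C.-K.~Lin. On some compressible fluid models: Korteweg, lubrication, and shallow water systems. \emph{Comm. Partial Differential Equations} 28, 2003.

\bibitem{FFLW} M.~Fei, X.~Fei, Y.~Liu, and H.~Wu. Global weak solutions to a diffuse-interface model for quasi-incompressible two-phase flows with unmatched densities and singular potential. arXiv:2604.26660.

\bibitem{FH} J.~Fischer and S.~Hensel. Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.} 236, 2020.

\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M.~Simon. Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies. \emph{SIAM J. Math. Anal.} 52, 2020.

\bibitem{HL} S.~Hensel and Y.~Liu. The sharp interface limit of a Navier--Stokes/Allen--Cahn system with constant mobility: convergence rates by a relative energy approach. arXiv:2201.09423.

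\bibitem{JSX} S.~Jiang, X.~Su, and F.~Xie. Sharp interface limit for inhomogeneous incompressible Navier--Stokes/Allen--Cahn system in a bounded domain via a relative energy method. arXiv:2305.09989.

\bibitem{LV} P.-L.~Lions and C.~Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 321, 1995.

\bibitem{LT} Y.~Liu and Y.~Tonegawa. The sharp interface limit of the two-dimensional Navier--Stokes/Allen--Cahn system as a Brakke flow. arXiv:2611.04631.

\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.

\bibitem{Si} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146, 1987.

\bibitem{tE} M.~F.~P.~ten Eikelder, K.~G.~van der Zee, and D.~Schillinger. Thermodynamically consistent diffuse-interface mixture models of incompressible multicomponent fluids. \emph{J. Fluid Mech.} 990, 2024.

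\bibitem{VY} A.~F.~Vasseur and C.~Yu. Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations. \emph{Invent. Math.} 206, 2016.

\end{thebibliography}

\end{document}
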